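\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\kan}{\mathcal{K}\!\mathit{an}}
\newcommand{\sset}{\mathit{s}\mathcal{S}\!\mathit{et}}
\newcommand{\sFun}{s\mathrm{Fun}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Un}{\mathit{Un}}
\newcommand{\tJ}{\tilde J}
\newcommand{\cone}{^{\triangleleft}}
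\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\id}{id}

\title{Weighted limits in a homotopy coherent nerve, by two-out-of-three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rovelli's theorem that a homotopy weighted limit in a category enriched over Kan complexes is a weighted limit in its homotopy coherent nerve. The lifting problems that define a terminal cone are organized into Kan fibrations between spaces of cones, and the two-out-of-three property carries acyclicity from each dimension to the next. No description of the homotopy coherent realization of a join is needed. The same diagram also proves the converse.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The universal property of a limit can be phrased in two ways: maps into the limit are the same as cones, or the limit cone is terminal among all cones. For an $(\infty,1)$-category, the convenient formulation depends on the model. In a category enriched over Kan complexes one asks for an equivalence of mapping spaces, and in a quasi-category one asks for a lifting property in every dimension. The aim of this paper is to pass between the two, for an arbitrary weight, by a short induction.

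\subsection*{Weighted limits in two models}

Let $\cQ$ be a $\kan$-category, that is, a category enriched over Kan complexes, and let $\fC\dashv\fN$ denote homotopy coherent realization and nerve. A diagram $D\colon\fC[J]\to\cQ$ has a transpose $d\colon J\to\fN[\cQ]$, and a weight $W\colon\fC[J]\to\kan$ has an unstraightening $\Un(W)\colon\tJ\to J$. Rovelli \cite{rovelli} defines the limit of $d$ weighted by any map $p\colon\tJ\to J$ to be a terminal object in a quasi-category of weighted cones. Her main result, \cite[Theorem C]{rovelli}, is the ``only if'' part of the following statement, which we prove as Theorem~\ref{main}.

\begin{thmA}
Let $\cQ$ be a $\kan$-category, $J$ a simplicial set, $D\colon\fC[J]\to\cQ$ a diagram and $W\colon\fC[J]\to\kan$ a weight. Then $\holim^WD$ exists if and only if $\lim^{\Un(W)}d$ exists, and in that case
\[\lim{}^{\Un(W)}d\simeq\holim^WD.\]
\end{thmA}

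It is a consequence of a statement about individual cones, Theorem~\ref{cones}, in which $\St$ denotes straightening and $p$ need not be a fibration.

\begin{thmB}
For any map $p\colon\tJ\to J$, a $p$-weighted cone over $d$ is terminal if and only if the corresponding $\St(p)$-weighted cone over $D$ is a homotopy limit cone.
\end{thmB}

\subsection*{Earlier comparisons}

For unweighted limits the comparison goes back to Lurie \cite[Theorem 4.2.4.1]{htt}. Riehl--Verity \cite{RV} prove it, in both directions, for homotopy coherent diagrams indexed by any simplicial set; this is the case $p=\id_J$ of Theorem B. Their argument and its weighted version in \cite{rovelli} are the closest to ours, since they also work directly with the lifting property of a terminal cone. They solve each lifting problem explicitly. In \cite{rovelli} this takes a product decomposition for the mapping spaces of the realization of a weighted join, proved with flagged necklaces, followed by a simultaneous lifting lemma for cubes and cubical horns.

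Other treatments use more of the general theory. In \cite[Tag 03BB]{kerodon}, Lurie handles strict unweighted diagrams indexed by a category, and he gives criteria for limits in terms of restriction maps between spaces of natural transformations or of sections \cite[Tags 05QE, 05R3]{kerodon}. Haugseng \cite{haugseng} shows, working inside $\infty$-category theory, that Rovelli's weighted limits agree with those defined by ends. Moser--Rasekh--Rovelli \cite{MRR} compare enriched weighted limits with those in complete Segal objects, for all $(\infty,n)$-categories. None of these comparison theorems is used below.

\subsection*{The inductive argument}

For an object $A$ and a diagram $K\to\fN[\cQ]$, let $\Gamma_A(K)$ be the Kan complex of enriched cones from $A$ to that diagram. Given a weighted cone $\lambda$, each $m$-simplex of weighted cones with last vertex $\lambda$ yields a Kan fibration
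\[\Gamma_A(\Delta[m]\star\tJ)\to\Gamma_A(\partial\Delta[m]\star\tJ).\]
The cone $\lambda$ is terminal when all these maps are surjective on vertices, and it is a homotopy limit cone when those with $m=0$ are acyclic. Now the map in dimension $m+1$, followed by a pullback of the map in dimension $m$, is acyclic, because a cone retracts to its summit. Two-out-of-three then gives Rovelli's theorem, and the long exact sequence of a fibration gives the converse. This induction replaces both the necklace computation and the cubical lifting lemma.

The description of cones by collages is taken from \cite{RV}, and testing limits by a restriction map is the idea behind the criteria of \cite{kerodon} mentioned above. The converse uses a form of the standard principle that connectivity can be tested on iterated diagonals; cf.\ \cite[\S6.5.1]{htt}. We have not found the induction itself in the literature.

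Beyond basic simplicial homotopy theory, our only input is Theorem~\ref{straightening}, on straightening, which \cite{rovelli} also takes as background. The fact that straightening is a Quillen \emph{equivalence} enters once, exactly as it does there, to know that $\St(\Un(W))$ is a cofibrant replacement of $W$. Theorem B needs only two elementary consequences of the Quillen pair, and an optional appendix checks them by hand.

\section{Spaces of cones}

In this section we recall the two notions of weighted limit and the straightening construction, and then introduce the Kan complexes $\Gamma_A(K)$.

Throughout, $\cQ$ is a $\kan$-category, $Q:=\fN[\cQ]$, and $D\colon\fC[J]\to\cQ$ is a diagram with transpose $d\colon J\to Q$. We take $\cQ$ to be small, enlarging the universe if necessary. We write $h^A:=\Map_{\cQ}(A,-)$, and $K\cone:=\Delta[0]\star K$, with summit $\bot$. Categories $\sFun(\cC,\sset)$ of simplicial functors carry the projective model structure. It is simplicial, and its fibrations and weak equivalences are defined objectwise.

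\subsection{The two notions of weighted limit}

For a weight $V\colon\fC[J]\to\sset$, consider the simplicial presheaf on $\cQ$ given by
\[P_V(A):=\Map_{\sFun(\fC[J],\sset)}(V,h^A\circ D).\]
A vertex $\Lambda$ of $P_V(L)$ is a \emph{$V$-weighted cone} with summit $L$. We call it \emph{universal} if the induced map $\Lambda^*\colon\Map_{\cQ}(A,L)\to P_V(A)$ is a weak equivalence for every $A$.

\begin{defn}\label{defholim}
Let $V\to W$ be a cofibrant replacement of a weight $W$. An object $L$ is a \emph{homotopy limit of $D$ weighted by $W$}, written $\holim^WD$, if it is the summit of a universal $V$-weighted cone.
\end{defn}

\begin{rmk}\label{independence}
The choice of $V$ does not matter. Indeed, universality makes sense for a vertex of $P(L)$ for any simplicial presheaf $P$. It depends only on the path component of the vertex, and it is preserved and reflected by objectwise weak equivalences of presheaves. Two cofibrant replacements are joined by a zigzag of weak equivalences between cofibrant weights, which induces a zigzag of objectwise weak equivalences between the presheaves $P_V$. The same reasoning shows that $L$ is a homotopy weighted limit precisely when $P_V$ is weakly equivalent to $\Map_{\cQ}(-,L)$. This is the derived universal property of \cite{rovelli}; a cone given on $W$ itself is to be restricted to $V$.
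\end{rmk}

For a map $p\colon\tJ\to J$, the \emph{weighted join} is $I\star^pJ:=(I\star\tJ)\amalg_{\tJ}J$. An $m$-simplex of the \emph{weighted slice} $Q^p_{/d}$ is a map $\Delta[m]\star^pJ\to Q$ extending $d$, or equivalently a map $\Delta[m]\star\tJ\to Q$ extending $d\circ p$. We use the second description. It identifies $Q^p_{/d}$ with Joyal's slice quasi-category $Q_{/d\circ p}$ \cite{joyal}.

\begin{defn}[\cite{rovelli}]
A \emph{limit of $d$ weighted by $p$}, written $\lim^pd$, is the summit of a terminal vertex $\lambda$ of $Q^p_{/d}$. Here \emph{terminal} means that for all $n\ge1$, every map $\partial\Delta[n]\to Q^p_{/d}$ with last vertex $\lambda$ extends to $\Delta[n]$.
\end{defn}

\subsection{Straightening}

Given a simplicial functor $\phi\colon\fC[S]\to\cC$ and a simplicial set $K$ over $S$, set
\[\St_\phi(K):=\Map_{\fC[K\cone]\amalg_{\fC[K]}\cC}(\bot,-)\colon\cC\to\sset.\]
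This depends only on the composite $\fC[K]\to\cC$. When $\phi$ is an identity we omit it, and we write $\St(p)$ for the straightening of $p\colon\tJ\to J$. We give $\sset_{/S}$ the covariant model structure. Its cofibrations are the monomorphisms, and left anodyne maps are acyclic cofibrations \cite[\S2.1.4]{htt}.

\begin{thm}[{dual of \cite[Proposition 2.2.1.1 and Theorem 2.2.1.2]{htt}}]\label{straightening}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For a simplicial functor $G\colon\cC\to\cC'$, the canonical map $G_!\St_\phi(K)\to\St_{G\circ\phi}(K)$ is an isomorphism, where $G_!$ is enriched left Kan extension.
\item The functor $\St_\phi\colon\sset_{/S}\to\sFun(\cC,\sset)$ is left Quillen.
\item When $\phi$ is the identity, $\St$ and its right adjoint $\Un$ form a Quillen equivalence.
\end{enumerate}
\end{thm}

\subsection{The space of cones with a given summit}

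Let $\epsilon\colon\fC[Q]\to\cQ$ be the counit.

\begin{defn}
For an object $A$ of $\cQ$ and a simplicial set $K$ over $Q$, the \emph{space of cones} from $A$ to $K$ is
\[\Gamma_A(K):=\Map_{\sFun(\cQ,\sset)}(\St_\epsilon(K),h^A).\]
\end{defn}

Regard $\tJ$ as lying over $Q$ by means of $d\circ p$. By Theorem~\ref{straightening}(a) we have $\St_\epsilon(\tJ)\cong D_!\St(p)$, so there is an isomorphism, simplicially natural in $A$,
\begin{equation}\label{weightedcones}
\Gamma_A(\tJ)\cong P_{\St(p)}(A).
\end{equation}

\begin{prop}\label{gamma}
Let $A$ be an object of $\cQ$.
\begin{enumerate}[leftmargin=*]
\item The functor $\Gamma_A$ takes colimits to limits and monomorphisms to Kan fibrations.
\item For any inclusion $K\subset K'$ and any map $(K')\cone\to Q$, the restriction $\Gamma_A((K')\cone)\to\Gamma_A(K\cone)$ is an acyclic Kan fibration.
\item The vertices of $\Gamma_A(K)$ correspond bijectively, and naturally in $K$, to the extensions of $K\to Q$ to $K\cone$ with summit $A$.
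\end{enumerate}
\end{prop}

\begin{proof}
The functor $\St_\epsilon$ is left Quillen and $h^A$ is fibrant, which gives (1). It also gives (2), since $K\cone\subset(K')\cone$ is left anodyne: it is built by attaching cells along the horns $\partial\Delta[n]\cone=\Lambda^0[n+1]\subset\Delta[n+1]$.

For (3), an extension with summit $A$ transposes to a retraction $\fC[K\cone]\amalg_{\fC[K]}\cQ\to\cQ$ sending $\bot$ to $A$. Its action on morphisms out of $\bot$ is a transformation $\St_\epsilon(K)\to h^A$. This assignment is natural in $K$, and both its source and its target take colimits in $K$ to limits. So it suffices to prove bijectivity when $K=\Delta[n]$, with transposed diagram $F\colon\fC[\Delta[n]]\to\cQ$. By Theorem~\ref{straightening}(a), the vertices of $\Gamma_A(\Delta[n])$ are the transformations
\[\Map_{\fC[\Delta[n]\cone]}(\bot,-)\to\Map_{\cQ}(A,F-)\]
of functors on $\fC[\Delta[n]]$. These are exactly the extensions of $F$ with $\bot\mapsto A$, because $\fC[\Delta[n]\cone]$ consists of the full subcategory $\fC[\Delta[n]]$ and one further object $\bot$, which receives only its identity.
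\end{proof}

By (3) and \eqref{weightedcones}, the vertices $\lambda$ of $Q^p_{/d}$ with summit $L$ correspond bijectively to the $\St(p)$-weighted cones $\Lambda$ with summit $L$.

\section{Comparison of the two universal properties}

We now state the comparison for individual cones. After translating each of its two conditions into a property of certain restriction maps, we prove that those properties are equivalent.

\begin{thm}\label{cones}
Let $p\colon\tJ\to J$ be a simplicial map. A vertex $\lambda$ of $Q^p_{/d}$ is terminal if and only if the corresponding $\St(p)$-weighted cone $\Lambda$ is universal.
\end{thm}

\subsection{The universal properties in terms of restriction maps}

Fix $p$ and $\lambda$, and let $L$ be the summit of $\lambda$.

\begin{notn}
For $m\ge0$, set $K_m:=\partial\Delta[m]\star\tJ$ and $K'_m:=\Delta[m]\star\tJ$. An $m$-simplex $\tau$ of $Q^p_{/d}$ is a map $K'_m\to Q$, so for each $A$ it determines a Kan fibration
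\[r_\tau\colon\Gamma_A(K'_m)\to\Gamma_A(K_m).\]
In particular, $r_\lambda$ is the restriction $\Gamma_A(\tJ\cone)\to\Gamma_A(\tJ)$. We say that $\tau$ \emph{ends at $\lambda$} if its last vertex is $\lambda$.
\end{notn}

The simplex $\Delta[m+1]$ is the cone on its $0$-th face $\Delta[m]$, and its boundary is $\partial\Delta[m]\cone\amalg_{\partial\Delta[m]}\Delta[m]$. Since $-\star\tJ$ preserves pushouts, we get
\begin{equation}\label{decomposition}
K'_{m+1}=(K'_m)\cone\qquad\text{and}\qquad K_{m+1}=K_m\cone\amalg_{K_m}K'_m.
\end{equation}

\begin{prop}\label{terminal}
The vertex $\lambda$ is terminal if and only if $r_\tau$ is surjective on vertices for every $A$ and every simplex $\tau$ ending at $\lambda$.
\end{prop}

\begin{proof}
By \eqref{decomposition} and Proposition~\ref{gamma}(3), a map $\partial\Delta[m+1]\to Q^p_{/d}$ with last vertex $\lambda$ consists of an $m$-simplex $\tau$ ending at $\lambda$, an object $A$, and a vertex of $\Gamma_A(K_m)$. An extension to $\Delta[m+1]$ is a lift of this vertex along $r_\tau$.
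\end{proof}

\begin{prop}\label{universal}
The cone $\Lambda$ is universal if and only if $r_\lambda$ is acyclic for every $A$.
\end{prop}

\begin{proof}
The degenerate edge $s_0\lambda\colon\Delta[1]\star\tJ\to Q$ is a cone with summit $L$ over the diagram $\lambda\colon\tJ\cone\to Q$, so it defines a transformation $\rho\colon\St_\epsilon(\tJ\cone)\to h^L$. Over $\tJ$ this cone restricts to $\lambda$. Over $\{\bot\}$ it restricts to the degenerate edge at $L$, which corresponds to the identity of $\St_\epsilon(\{\bot\})=h^L$. Precomposing with $\rho$, and using the Yoneda lemma and \eqref{weightedcones}, we obtain a commutative diagram
\[\xymatrix@C=1.5cm{
&\Map_{\cQ}(A,L)\ar[dl]_-{\cong}\ar[d]^-{\rho^*}\ar[dr]^-{\Lambda^*}&\\
\Gamma_A(\{\bot\})&\Gamma_A(\tJ\cone)\ar[l]^-{\simeq}\ar[r]_-{r_\lambda}&\Gamma_A(\tJ).}\]
The lower left map is acyclic by Proposition~\ref{gamma}(2), applied to $\varnothing\subset\tJ$. Hence $\rho^*$ is a weak equivalence, and $\Lambda^*$ is one if and only if $r_\lambda$ is.
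\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{cones}]
Let $\sigma$ be an $(m+1)$-simplex ending at $\lambda$. Then $\tau:=d_0\sigma$ also ends at $\lambda$. For each $A$, restriction gives a commutative diagram
\begin{equation}\label{key}
\vcenter{\xymatrix@C=1.5cm{
\Gamma_A(K'_{m+1})\ar[r]^-{r_\sigma}\ar[dr]_-{\simeq}&\Gamma_A(K_{m+1})\ar[r]\ar[d]^-{q}&\Gamma_A(K'_m)\ar[d]^-{r_\tau}\\
&\Gamma_A(K_m\cone)\ar[r]&\Gamma_A(K_m).}}
\end{equation}
By \eqref{decomposition} and Proposition~\ref{gamma}(1) and (2), the square is a pullback and $q\circ r_\sigma$ is an acyclic Kan fibration.

\emph{Suppose that $\Lambda$ is universal.} By Proposition~\ref{universal}, $r_\lambda$ is acyclic. If $r_\tau$ is acyclic in \eqref{key}, then so is its pullback $q$, and hence so is $r_\sigma$ by two-out-of-three. By induction on the dimension, $r_\sigma$ is an acyclic Kan fibration for every $\sigma$ ending at $\lambda$. In particular it is surjective on vertices, and $\lambda$ is terminal by Proposition~\ref{terminal}.

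\emph{Suppose conversely that $\lambda$ is terminal.} Fix $A$. We show by induction on $k\ge-1$ that, for all $\tau$ ending at $\lambda$, every fiber of $r_\tau$ is $k$-connected. For $k=-1$ this means nonempty, and holds by Proposition~\ref{terminal}.

For the inductive step, consider \eqref{key} with $\sigma=s_0\tau$. The degeneracy $K'_{m+1}\to K'_m$ is then a map over $Q$, and it factors the inclusion $K_m\subset K'_m$ as $K_m\subset K_m\cone\to K'_m$. Thus $r_\tau$ factors through the bottom map of \eqref{key}, which is therefore surjective on vertices. It follows that any fiber $F$ of $r_\tau$ is also the fiber of $q$ over some vertex $v$. The fiber $E$ of $q\circ r_\sigma$ over $v$ is contractible, and $r_\sigma$ restricts to a Kan fibration $E\to F$ whose fibers are $k$-connected by the inductive hypothesis. This fibration is surjective, so $F$ is connected, and the long exact sequence shows that $F$ is $(k+1)$-connected.

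Hence the Kan fibration $r_\lambda$ has contractible fibers. It is therefore acyclic, and $\Lambda$ is universal by Proposition~\ref{universal}.
\end{proof}

It remains to choose $p$ to be an unstraightening.

\begin{thm}\label{main}
Let $W\colon\fC[J]\to\kan$ be a weight. An object $L$ is a homotopy limit of $D$ weighted by $W$ if and only if it is a limit of $d$ weighted by $\Un(W)$. In particular, if either weighted limit exists then both do, and
\[\lim{}^{\Un(W)}d\simeq\holim^WD.\]
\end{thm}

\begin{proof}
Let $p:=\Un(W)$. The weight $W$ is fibrant and every object of $\sset_{/J}$ is cofibrant, so the counit $\St(p)\to W$ is a cofibrant replacement by Theorem~\ref{straightening}(b) and (c). By Remark~\ref{independence}, $L$ is a homotopy limit weighted by $W$ exactly when it is the summit of a universal $\St(p)$-weighted cone. By Theorem~\ref{cones}, this happens exactly when it is the summit of a terminal vertex of $Q^p_{/d}$. Any two terminal vertices are equivalent, so their summits are equivalent in $Q$.
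\end{proof}

\appendix
\section*{Appendix: Attaching one simplex}

This appendix is not needed for the proofs above. It shows that the two claims about fibrations in Proposition~\ref{gamma}, which we deduced from the Quillen pair, amount to the calculation by which Cordier--Porter \cite{CP} prove that $\fN[\cQ]$ is a quasi-category.

Both claims reduce, one cell at a time, to the restriction $\Gamma_A(\Delta[n])\to\Gamma_A(T)$, where $T$ is $\partial\Delta[n]$ or, for $n\ge1$, the horn $\Lambda^0[n]$. Let $F\colon\fC[\Delta[n]]\to\cQ$ be the transposed diagram. By Theorem~\ref{straightening}(a), the restriction is obtained by mapping
\[\St(T\subset\Delta[n])\to\St(\id_{\Delta[n]})\]
into $h^A\circ F$. The source consists of the mapping spaces out of $\bot$ in the realization of $T\cone\cup\Delta[n]$, which is $\partial\Delta[n+1]$ in the first case and the inner horn $\Lambda^1[n+1]$ in the second.

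The realization of either of these differs from $\fC[\Delta[n+1]]$ only in the mapping space from the first vertex to the last. There one finds a subcomplex $C\subset\Delta[1]^n$, namely the boundary in the first case and the boundary with one open face removed in the second; see \cite[proof of Proposition 1.1.5.10]{htt} and \cite[\S5.1]{RV}. No morphism other than the identity leaves the last vertex, so $\Gamma_A(\Delta[n])\to\Gamma_A(T)$ is a pullback of
\[\Map_{\cQ}(A,F(n))^{\Delta[1]^n}\to\Map_{\cQ}(A,F(n))^{C}.\]
This map is a Kan fibration, and it is acyclic in the second case because $C\subset\Delta[1]^n$ is then anodyne.

\end{document}
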